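# Parallel Batch-Dynamic Hypergraph Maximal Matching with Near-Optimal Work per Update

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a parallel algorithm that maintains a maximal matching in a hypergraph of rank $r$ under batches of edge insertions and deletions, against an oblivious adversary. It takes $O(r\min\{r,\log m\})$ expected amortized work per update and $O(\log^2 m)$ depth per batch with high probability, where $m$ is the largest number of edges present at any time. The best previous parallel algorithm, by Blelloch and Brady (2025), takes $O(r^3)$ work and $O(\log^3 m)$ depth. They asked whether $O(r^2)$ work is possible, and our bound shows that it is.

The work is within a factor $O(\log m)$ of the cost of reading an update. For $r=\omega(\log m)$ it also improves the best sequential bound, the $O(r^2)$ of Assadi and Solomon (2021). On ordinary graphs the work stays constant and the depth falls by a logarithmic factor. The same bounds hold for dynamic unweighted set cover with approximation ratio exactly $r$, the maximum frequency of an element.

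## 1 Introduction

We study how to maintain a maximal matching in a hypergraph while edges arrive and leave in batches. Throughout, $r$ is the rank of the hypergraph, $m$ is the largest number of edges present at any time, and the adversary is oblivious.

For ordinary graphs on $n$ vertices, Baswana, Gupta and Sen (BGS) obtained $O(\log n)$ amortized time per update [BGS11], and Solomon reduced this to $O(1)$ [Sol16]. Assadi and Solomon (AS) moved to hypergraphs, where they gave one algorithm with update time $O(r^3)$ and another with update time $O(r^2)$ [AS21]. Blelloch and Brady report gaps in the second [BB25], and none of our proofs rely on it. To our knowledge, no earlier algorithm combines a subquadratic dependence on $r$ with a polylogarithmic dependence on $m$, even sequentially.

In the parallel batch-dynamic setting, Ghaffari and Trygub (GT) achieved polylogarithmic depth with $O(r^8\log^9 m)$ work per update [GT24]. Blelloch and Brady (BB) brought the work down to $O(r^3)$, with depth $O(\log^3 m)$, and left $O(r^2)$ work as an open problem [BB25]. For graphs of arboricity $c$, a later algorithm has depth $O(\log^2 n)$ but needs $O(c+\log n)$ work per update [BBD+26a].

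We improve both the work and the depth of BB.

**Theorem 1.1.** *There is a randomized parallel algorithm that maintains a maximal matching in a hypergraph of rank $r$, starting empty, under batches of edge insertions and deletions of arbitrary sizes. Against an oblivious adversary it takes $O(r\min\{r,\log m\})$ expected amortized work per edge update. Each batch takes $O(\log^2 m)$ depth with high probability (whp).*

Taking $r=2$ gives the following.

**Corollary 1.2.** *A maximal matching in a graph can be maintained with $O(1)$ expected amortized work per update and $O(\log^2 m)$ depth per batch whp.*

Now view the sets of a set cover instance as vertices and its elements as edges. The vertices of a maximal matching cover every element, and any cover needs a distinct set for each matched edge. This standard reduction [AS21] gives a second consequence.

**Corollary 1.3.** *If every element lies in at most $r$ sets, an $r$-approximate unweighted set cover can be maintained under batches of element updates within the bounds of Theorem 1.1.*

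Update times near-linear in $r$ were known for the weaker ratio $(1+\varepsilon)r$. For fixed $\varepsilon$ they are $O(r\log m)$ [BHN19] and $O(r\log^* r)$ [BSZ25]. For ratio exactly $r$, the best bound was the $O(r^2)$ of AS.

The theorem combines two algorithms. The *layered* algorithm takes $O(r\log m)$ work per update. It splits the edges into $O(\log m)$ layers and rebuilds them by random greedy matching on a fixed schedule. An edge passes down through the layers once and then up once, paying $O(r)$ each time it moves. It starts over only when the matched edges that protect it are deleted. A symmetry of random greedy matching bounds the expected number of such restarts by the number of deletions.

The *leveled* algorithm takes $O(r^2)$ work per update, and we use it when $r\le\log_2 m$. Its main component is a routine that selects many random matched edges at once in $O(\log r)$ rounds. The routine spends only constant work on most of the edges it chooses among.

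### 1.1 Relationship to Prior Algorithms

The layered algorithm applies the logarithmic method of Bentley and Saxe [BS80], with BB's static matching algorithm as the rebuilding step. BB introduced random greedy matching as a way of hiding matched edges from the adversary, and Lemma 3.2 is a pairwise form of their pricing argument. Similar cancellations bound the influence of an update on a random greedy independent set [CHK16, BBD+26b]. Partial rebuilding also appears in dynamic set cover [AAG+19, BHN19], where it is used for the ratio $(1+\varepsilon)r$.

What we add is a way to keep the matching maximal without letting a new matched edge displace old ones, except by rebuilding their whole layer. Displacement is the bottleneck that BB identify in their $O(r^3)$ bound.

The leveled algorithm stays closer to earlier work. Levels, epochs, and the distinction between natural and induced epochs come from [BGS11, Sol16]. From AS we take levels spaced by a factor $\Theta(r)$, the removal of sampled edges from the data structure, and a per-edge record of its vertices on the top level. Like GT, we process levels from the top down and sample at increasing rates. Processing a random order in growing prefixes is due to Blelloch, Fineman and Shun [BFS12]. The new parts are the settling routine of Section 3.2, its analysis, and the deferral of reinsertions that lets one pass over the levels suffice.

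## 2 Preliminaries

**Hypergraph matching.** An edge is a set of at most $r$ vertices, where $r\ge2$ is known. Two edges *meet* if they share a vertex, and every edge meets itself. A matching is maximal exactly when every edge meets a matched edge. We write $\lg$ for $\log_2$ and $\lg^+x$ for $\max\{0,\lg x\}$.

**Parallel model.** We use the model of [BB25]. A thread may fork any number of children in one step, and concurrent writes are allowed. Work is the total number of instructions, and depth is the length of the longest chain of dependent instructions. A coin of any given bias can be tossed in constant time.

A bound holds whp if, for every constant $k$, it fails with probability at most $m^{-k}$. The hidden constant may depend on $k$. In depth bounds we assume $r\le m^{O(1)}$; otherwise $m$ should be replaced there by $rm$.

**Dynamic model.** A nonempty batch consists of a set $I$ of new edges and a set $D$ of existing edges to delete. Edges have constant-size identifiers, and a reinserted edge counts as a new edge. We maintain the set of matched edges and the matched edge at each vertex.

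The update sequence is fixed in advance, and $T$ denotes its total number of edge updates. For the analysis we append a batch that deletes all remaining edges, which at most doubles $T$. Let $\tau(e)$ be the position of $e$ in the order of deletion, with ties inside a batch broken in a fixed way. This order does not depend on the algorithm's coins. Until Section 5.4 we assume that the bound $m\ge2$ is known.

**Standard algorithms.** We use prefix sums, filtering, random permutations, semisorting, and hash dictionaries [GMV91, GSSB15]. As summarized in [BB25, Section 2], each takes linear expected work (amortized, for dictionaries) and $O(\log m)$ depth whp on inputs of size polynomial in $m$. Simultaneous updates to one set or counter are combined by semisorting. Dictionaries are created when first needed. The first marked entry of an array can be found with linear work and constant depth using concurrent writes [FRW88].

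## 3 Random Greedy Matching

Random greedy matching scans the edges in uniformly random order and matches each edge that meets no edge matched so far. The *owner* $p(e)$ of an edge $e$ is the first matched edge that meets it. We write `greedyMatch` for the following implementation.

**Lemma 3.1** ([BB25, Section 3]). *The random greedy matching of at most $m$ edges can be computed with $O(\log^2 m)$ depth whp and expected work linear in the total size of the edges.*

**Lemma 3.2.** *For any two distinct edges $e$ and $f$, $\Pr[p(e)=f]=\Pr[p(f)=e]$.*

*Proof.* Both sides are zero unless $e$ and $f$ meet. Otherwise, view the algorithm as repeatedly picking a uniformly random remaining edge and removing all remaining edges that meet it. Then $p(e)=f$ exactly when, at some step, both edges remain and $f$ is picked. Given any history after which both remain, the two are equally likely to be picked. Sum over the steps. ∎

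### 3.1 Lower Depth on Sparse Inputs

The leveled algorithm makes $O(\log m)$ static calls in sequence, so it needs a shallower routine. Its inputs have few pairs of edges that meet, and we exploit this.

The greedy matching can be computed in *phases*. In each phase, every remaining edge that precedes all other remaining edges it meets is matched, and all edges meeting these new matches are removed. We use two known facts about random greedy independent sets, applied to the graph whose nodes are the $n$ edges and whose links are the $\mu$ pairs that meet.

* There are $O(\log n)$ phases with high probability in $n$ [FN20]. By padding with isolated nodes, there are $O(\log m)$ phases whp when $n\le m^{O(1)}$.
* Consider the recursive test of whether a node is selected. It tests the node's earlier neighbors in order and stops at the first selected one. Summed over all starting nodes, the expected number of calls is $O(n+\mu)$ [YYI09].

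**Lemma 3.3.** *Let $B\ge1$. Given $n\le m^{O(1)}$ edges, possibly with repetitions, of which $\mu$ pairs meet, their random greedy matching can be computed with $O(r(Bn+\mu))$ expected work and $O\big(\log m\cdot(1+\lg^+(\lg m/B))\big)$ depth whp.*

*Proof.* Draw the random order and collect the edges at each vertex into an array. Sort each array by comparing all pairs. This takes $O(r(n+\mu))$ expected work and $O(\log m)$ depth.

In a phase, find the first remaining edge of every array. Match the edges that are first at all their vertices, and mark the edges that meet them as removed. This takes constant depth and work linear in the total length of the arrays. After phases $\lceil B\rceil,2\lceil B\rceil,4\lceil B\rceil,\dots$, filter out removed edges and empty arrays. The depth bound follows from the first fact.

Let $\rho(e)$ be the phase in which $e$ is removed. The edge occupies the arrays for at most $\lceil B\rceil+2\rho(e)$ phases, so it remains to bound $\sum_e\rho(e)$.

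If $e$ is matched, then $\rho(e)$ is at most one more than the largest $\rho(f)$ over its earlier neighbors $f$, and the test of $e$ calls all of them. If $e$ is unmatched, then $\rho(e)\le\rho(p(e))$, and the test of $e$ calls $p(e)$. By induction, $\rho(e)$ is at most the recursion depth of the test of $e$. The second fact gives $\mathbb E\sum_e\rho(e)=O(n+\mu)$. ∎

### 3.2 Settling Many Vertices at Once

Fix $\alpha=32r$. The routine `settle` receives an integer $\theta\ge1$ and has access to a hypergraph $H$ with at most $m$ edges. Each vertex lies in fewer than $3\alpha\theta$ edges of $H$, and these can be enumerated with $O(\alpha\theta)$ work and $O(\log m)$ depth.

For some vertices $v$ the routine is also given a *group* $Q_v$, which is an array of at least $2\theta$ edges of $H$ that contain $v$. Groups may overlap, and we assume there is at least one. The routine returns a matching $X$, whose edges we call *winners*, together with a *sample* $S(f)$ for each winner $f$.

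A *ticket* is a pair $(v,e)$ with $e\in Q_v$. Let $Z$ be the number of tickets. Each ticket rings at an independent exponential time of mean $1$. Put $h=\lceil\lg(6r^2\alpha)\rceil$ and

$$t_0=0,\qquad t_i=\frac{2^{\,i-1-h}}{\theta}\quad(1\le i\le h+1),\qquad t_{h+2}=\frac1{\sqrt\theta},\qquad t_{h+3}=\infty .$$

Round $i$ is the time interval $(t_{i-1},t_i]$. The process runs as follows.

* An edge is *alive* while it meets no winner.
* A group is *open* during a round if at least $\theta$ of its edges are alive when the round begins.
* A ticket $(v,e)$ is *active* while $e$ is alive and $Q_v$ is open. When an active ticket rings, its edge becomes a winner.

Suppose $(v,f)$ wins, and let $A$ be the edges of $Q_v$ that were alive just before. Cut $A$, in array order, into blocks of $\theta$ edges, and add any remainder to the last block. If $|A|<\theta$, use a single block. The sample $S(f)$ is the block containing $f$.

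Thus $|S(f)|<2\theta$. Samples are pairwise disjoint, since the edges of $S(f)$ are alive before $f$ wins and not afterwards. Each group has at most one win.

A ticket that becomes inactive never becomes active again, so an active ticket has not yet rung. Hence, given the wins so far, each active ticket rings at rate $1$, independently of the others. Let $a_v(t)$ be the number of active tickets of $Q_v$ just after time $t$.

**Lemma 3.4.** *At the end, every group has fewer than $\theta$ alive edges. Moreover $t_1Z\le|X|$.*

*Proof.* A group that is not open in the last round already has fewer than $\theta$ alive edges. A group that is open in it ends with none, since all its active tickets ring unless they become inactive first.

So more than half of the tickets belong to edges that meet a winner. A winner meets at most $3r\alpha\theta$ edges, and each edge has at most $r$ tickets. Therefore $Z\le6r^2\alpha\theta|X|\le|X|/t_1$. ∎

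For a matched edge $f$ with sample $S(f)$, define
$$\operatorname{early}(f)=|\{e\in S(f):\tau(e)\le\tau(f)\}| .$$
A group can lose most of its edges during a round and still produce a winner, whose sample is then small. The next lemma shows that, in expectation, a constant fraction of the winners escape this.

**Lemma 3.5.** $\mathbb E\sum_{f\in X}\operatorname{early}(f)\ge\frac{\theta}{8}\,\mathbb E|X|$.

*Proof.* Call a win *full* if $|A|\ge\theta$, and *thin* otherwise. Let $\sigma_v$ be the first time at which $Q_v$ has fewer than $\theta$ alive edges. Before then the group is open and $a_v\ge\theta$, so

$$\Pr[Q_v\text{ has a full win}]=\mathbb E\int_0^{\sigma_v}a_v(t)\,dt\ \ge\ \theta\,\mathbb E\sigma_v .$$

A thin win in $Q_v$ must occur between $\sigma_v$ and the end of the round containing $\sigma_v$. During that interval it occurs at rate below $\theta$. Condition on the history up to $\sigma_v$, and consider three cases.

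* If $\sigma_v\le t_1$, a thin win has probability at most $\theta t_1$.
* If $t_1<\sigma_v\le1/\theta$, the round ends by time $2\sigma_v$, so the probability is at most $\theta\sigma_v$.
* If $\sigma_v>1/\theta$, the probability is at most $1<\theta\sigma_v$.

Hence
$$\Pr[Q_v\text{ has a thin win}]\le\theta t_1+\Pr[Q_v\text{ has a full win}].$$

There are at most $Z/(2\theta)$ groups. By Lemma 3.4, the terms $\theta t_1$ therefore sum to at most $|X|/2$. If $F$ is the number of full wins, we get $\mathbb E|X|\le2\,\mathbb EF+\frac12\mathbb E|X|$, and so $\mathbb EF\ge\frac14\mathbb E|X|$.

Finally, condition on the history before a win, on its group, and on its block $S$. The winner is uniform in $S$, so its early count has mean $(|S|+1)/2$. For a full win this exceeds $\theta/2$. ∎

**Lemma 3.6.** `settle` *can be implemented with $O(Z+r^2\theta\,\mathbb E|X|)$ expected work and $O\big(\log r\cdot\log m\cdot(1+\lg^+(\lg m/\sqrt\theta))\big)$ depth whp.*

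*Proof.* Only the round of each ticket and the order within each round matter. We draw a ticket's round by tossing coins from the last round backwards. This takes $O(1)$ tosses in expectation, because a ticket rings by time $t_i$ with probability at most $t_i$. We index the tickets by round and by edge, and keep a count of alive edges for each group. This setup costs $O(Z)$.

The *candidates* of round $i$ are its tickets that are active when the round begins. Filtering finds them at constant work per ticket. Their order is uniformly random, so the winners of the round are their random greedy matching. We compute it by Lemma 3.3 with $B=\sqrt\theta$.

We then enumerate the edges of $H$ that meet each new winner, mark them as no longer alive, and update the counts. This costs $O(r\alpha\theta)$ per winner and $O(Z)$ in total for the counts.

At the end we find the set $A$ for each winner $f$. For every edge of its group, we check whether some vertex belongs to a winner earlier than $f$. This also costs $O(r\alpha\theta)=O(r^2\theta)$ per winner. There are $h+3=O(\log r)$ rounds, which gives the depth bound.

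It remains to bound the work of the calls to Lemma 3.3. Let $n_i$ be the number of candidates in round $i$, and let $\mu_i$ be the number of pairs of them that meet. Write $x=\mathbb E|X|$.

In round 1, Lemma 3.4 gives $\mathbb En_1\le t_1Z\le x$. A ticket meets at most $3r^2\alpha\theta\le1/t_1$ tickets, so $\mathbb E\mu_1\le t_1^2\cdot Z/t_1\le x$.

For later rounds, let $a(t)=\sum_v a_v(t)$, and let $b(t)$ be the number of pairs of active tickets that meet just after time $t$. Both are nonincreasing. Wins occur at rate $a(t)$, so $x\ge t\,\mathbb Ea(t)$.

A win deactivates every active ticket that it meets, so $a$ decreases at expected rate at least $2b$. Integrating over $[t/2,t]$ gives $\mathbb Ea(t/2)\ge t\,\mathbb Eb(t)$. Thus

$$\mathbb Ea(t)\le\frac xt,\qquad \mathbb Eb(t)\le\frac{2x}{t^2}.$$

For $i\ge2$, each ticket active just after $t_{i-1}$ is a candidate independently, with probability at most $\min\{1,t_i\}$. Setting $q_i=\min\{1,t_i\}/t_{i-1}$, we obtain $\mathbb En_i\le q_ix$ and $\mathbb E\mu_i\le2q_i^2x$.

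We have $q_i=2$ for $2\le i\le h+1$, and $q_i=\sqrt\theta$ in the last two rounds. The calls therefore take expected work

$$O\Big(r\sum_i\big(\sqrt\theta\,\mathbb En_i+\mathbb E\mu_i\big)\Big)=O\big(r(h\sqrt\theta+\theta)x\big)=O(r^2\theta x).\qquad∎$$

## 4 Algorithms

### 4.1 The Layered Algorithm

Let $K=\lceil\lg m\rceil$.

**Definition 4.1.** A *layered structure* partitions the edges into layers $E_0,\dots,E_K$, with subsets $M_i\subseteq E_i$, such that:

1. $M_0\cup\dots\cup M_K$ is a matching.
2. Every edge of $E_i$ meets an edge of $M_i$.
3. No edge of $E_i$ meets an edge of $M_{i'}$ for $i'>i$.

Condition 2 makes the matching maximal. The edges of $M_i$ that meet an edge $e\in E_i$ are the *guards* of $e$. Each edge stores its guards and a count of those not yet deleted. Each matched edge stores the edges it guards. To *place* an edge in a layer is to create these records, which takes $O(r)$ work.

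The algorithm is shown in Figure 1. The counter $t$, initially $0$, is the number of updates so far. Bits are numbered from $0$.

```
layeredUpdate(I, D):
 1  t' ← t + |I| + |D|
 2  j ← min(K, highest bit in which t and t' differ);  t ← t'
 3  remove the edges of D from their layers and from the matching
 4  U ← I ∪ {edges that just lost their last guard}, taken out of their layers
 5  add the edges of E_0, ..., E_j to U; empty E_0, ..., E_j and M_0, ..., M_j
 6  R ← {e ∈ U : e meets no matched edge}
 7  parfor e ∈ U \ R:
        place e as a guest in the highest layer i such that e meets M_i
 8  M_j ← greedyMatch(R)
 9  parfor e ∈ R: place e as a member in layer j
```
*Figure 1: The layered algorithm.*

Definition 4.1 holds after each batch. The set $M_j$ is a maximal matching of $R$, and $R$ avoids all other matched edges. Each guest goes to the highest layer in which it has a guard. The only new matched edges lie in layer $j$, and all lower layers are empty.

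The labels *guest* and *member* are used only in the analysis. The members of a layer are the edges that took part in the random matching that built it.

### 4.2 The Leveled Algorithm

Recall that $\alpha=32r$, and let $L=\lfloor\log_\alpha m\rfloor$.

**Definition 4.2.** In a *leveled structure*, each matched edge $f$ has a level $\ell(f)\in\{0,\dots,L\}$ and a sample $S(f)\ni f$. The sample consists of fewer than $2\alpha^{\ell(f)}$ edges, all meeting $f$. The level $\ell(v)$ of a vertex is that of its matched edge, or $-1$ if it has none.

Every edge is in exactly one of three states: *sampled* (in one sample), *listed*, or *waiting*. Between batches the following invariants hold.

1. Every waiting edge meets a matched edge.
2. Every listed edge $e$ has level $\ell(e)=\max_{v\in e}\ell(v)\ge0$. Its counter $c(e)$ is the number of its vertices on that level. It is stored in the set $P(v,\ell(e))$ for each $v\in e$.
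3. For every vertex $v$ and every $\ell\ge1$, the quantity $\operatorname{low}(v,\ell)=\sum_{i<\ell}|P(v,i)|$ is less than $3\alpha^\ell$.

Edges in all three states meet a matched edge, so the matching is maximal. Invariant 3 is automatic for $\ell>L$.

The counters let us visit an edge in constant work when it gains or loses a vertex on its own level. We spend $O(r)$ on an edge only when its state or level changes.

The algorithm, shown in Figure 2, uses two kinds of marks. Both are cleared after each batch.

* To *unmatch* $f$, we remove it from the matching and make the remaining edges of $S(f)$ waiting. We set the levels of its vertices to $-1$ and mark them as *vacated* on level $\ell(f)$. Counters are corrected later.
* Let $k(v)$ count how many times line 1 has listed an edge containing $v$. For $1\le\ell\le L$, the vertex $v$ is *flagged* on level $\ell$ if $\lfloor k(v)/\alpha^\ell\rfloor$ changes in the current batch.

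```
leveledUpdate(I, D):
 1  list every waiting edge, computing its level and counter; set the flags
 2  remove D from lists and samples; unmatch the matched edges of D;
        make the edges of I waiting
 3  for ℓ from the highest level that has a mark down to 0: stage(ℓ)
 4  R ← {waiting edges that meet no matched edge}
 5  parfor f ∈ greedyMatch(R):
        match f on level 0 with S(f) = {f}
        parfor v ∈ f, e ∈ P(v,0): increment c(e)

stage(ℓ):
 6  parfor v vacated on level ℓ, e ∈ P(v,ℓ): decrement c(e)
 7  parfor v flagged or vacated on level ℓ:
        Q_v ← P(v,0) ∪ ... ∪ P(v,ℓ-1)
        if v is vacated on level ℓ: add {e ∈ P(v,ℓ) : c(e) = 0} to Q_v
 8  X ← settle with θ = α^ℓ on the groups with |Q_v| ≥ 2α^ℓ (empty if none)
 9  unmatch every matched edge that meets an edge of X
10  match each f ∈ X on level ℓ, with the sample given by settle
11  parfor f ∈ X, v ∈ f, e ∈ P(v,ℓ): increment c(e)
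12  lift each listed edge below level ℓ that meets X to level ℓ, and recompute c(e)
13  unlist the edges of the new samples
14  parfor v vacated on level ℓ, e ∈ P(v,ℓ) with c(e) = 0:
        unlist e and make it waiting
```
*Figure 2: The leveled algorithm. In line 8, $H$ consists of the listed edges of level at most $\ell$.*

For a vertex that is flagged but not vacated, line 7 first computes $|Q_v|$ from the sizes of the sets. It builds $Q_v$ only if line 8 will use it.

An edge that becomes waiting is not listed until the next batch. For this reason a stage never adds load to a level that has already been processed.

**Lemma 4.3.** *The algorithm maintains Definition 4.2. In stage $\ell$, the hypergraph $H$ satisfies the degree bound required by* `settle`, *and line 9 unmatches only edges of level below $\ell$.*

*Proof.* A stage skipped in line 3 would do nothing, so we may assume that all stages $L,\dots,0$ run. We show by induction that the following hold when stage $\ell$ begins.

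(A) No listed edge contains a vertex of higher level than the edge itself.

(B) Invariants 2 and 3 hold for all levels above $\ell$.

(C) Every listed edge of level at most $\ell$ has kept its level and counter since line 1.

They hold for $\ell=L$, because line 1 establishes Invariant 2 and line 2 only lowers vertex levels. Now consider stage $\ell$. By (B), $\operatorname{low}(v,\ell+1)<3\alpha^{\ell+1}$ for every $v$, which is the required degree bound.

No edge has yet been matched on level $\ell$ in this batch. So by (C), after line 6 the counter of each listed edge on level $\ell$ is its current number of vertices on that level. Together with (A), this shows that every edge of a group has all its vertices below level $\ell$. Hence line 9 affects only lower levels, and Invariant 2 persists above $\ell$.

Lines 11 and 12 restore (A) and keep the counters on level $\ell$ correct. An edge on level $\ell$ whose counter is zero contains a vertex vacated on that level, so line 14 removes it. Invariant 2 now holds on level $\ell$. Edges that stay listed below $\ell$ are untouched, which gives (C).

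For Invariant 3, let $\ell\ge1$ and suppose first that $v$ is flagged on level $\ell$. Either $|Q_v|<2\alpha^\ell$, or by Lemma 3.4 all but fewer than $\alpha^\ell$ edges of $Q_v$ meet a winner. Those of level below $\ell$ that meet a winner are lifted. In both cases $\operatorname{low}(v,\ell)<2\alpha^\ell$ after the stage.

Listed edges never move down, so $\operatorname{low}(v,\ell)$ grows only in line 1. If $v$ is not flagged, fewer than $\alpha^\ell$ edges have been listed at $v$ since its last flag on level $\ell$, or since the start. Thus $\operatorname{low}(v,\ell)<3\alpha^\ell$.

After stage 0, lines 4 and 5 establish Invariant 1 and preserve the other two. ∎

## 5 Analysis

### 5.1 Work of the Layered Algorithm

We say that a member is *released* when it loses its last guard in line 3 of Figure 1 and is not itself deleted in that batch.

**Lemma 5.1.** *The expected number of releases is at most the number of deletions.*

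*Proof.* Fix one execution of line 8, which we call a *build*. Condition on everything before it, including its input $R$. Suppose it builds layer $i$. Its *window* consists of the subsequent batches up to and including the next one with $j\ge i$, or all subsequent batches if there is none.

The window depends only on the batch sizes. So the set $R^*$ of edges of $R$ deleted during the window is fixed under our conditioning.

The owner $p(e)$ of a member $e$ is one of its guards. If $e$ is released from this build, then $p(e)\in R^*$ and $\tau(p(e))<\tau(e)$. By Lemma 3.2, the expected number of releases from the build is at most

$$\sum_{f\in R^*}\ \sum_{\substack{e\in R\\ \tau(e)>\tau(f)}}\Pr[p(e)=f]
=\sum_{f\in R^*}\ \sum_{\substack{e\in R\\ \tau(e)>\tau(f)}}\Pr[p(f)=e]
=\mathbb E\,\big|\{f\in R^*:\tau(p(f))>\tau(f)\}\big| .$$

An edge $f$ in the last set is deleted during the window, and no later than its guard $p(f)$. It is therefore still a member of this build when the batch that deletes it begins. At that moment it is a member of no other build. Summing over all builds counts each deleted edge at most once. ∎

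**Lemma 5.2.** *The layered algorithm takes $O(Tr\log m)$ expected work in total.*

*Proof.* Charge $O(r)$ to each placement. This pays for scanning the edge, for its share of `greedyMatch`, and for creating and later removing its guard records. The remaining work is $O(r)$ per update and $O(K)$ per batch. So it suffices to count placements.

A batch with $j=K$ increases $\lfloor t/2^K\rfloor$. There are at most $T/2^K$ such batches, and each places at most $m\le2^K$ members. This accounts for at most $T$ placements.

To count the others, divide the life of each edge into *journeys*. A new journey begins when the edge is inserted and whenever it is released.

Consider a guest of layer $i$ that loses its last guard. The set $M_i$ has gained no edge since the guest was placed, so the guest now meets no edge of $M_i$. By condition 3 of Definition 4.1, it meets no matched edge of a higher layer either. It therefore becomes a member, or a guest of a strictly lower layer.

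Consider next an edge whose layer $i$ is emptied in line 5. All remaining matched edges lie above layer $i$, so by condition 3 the edge joins $R$. It follows that a journey consists of at most $K$ guest placements followed only by member placements.

When layer $i<K$ is built, bit $i$ of the counter has just become $1$. The next change of $\lfloor t/2^i\rfloor$ must also change a higher bit. So the batch that empties this layer has $j>i$. A journey thus contains at most $K$ member placements below layer $K$.

By Lemma 5.1 the expected number of journeys is at most $T$. The expected number of placements is therefore at most $(2K+1)T$. ∎

### 5.2 Direct Work of the Leveled Algorithm

An *epoch* is a maximal period during which an edge stays matched. An epoch on level $\ell$ has *weight* $\alpha^\ell$. Let $W$ be the total weight of all epochs. Line numbers now refer to Figure 2.

**Lemma 5.3.** *The leveled algorithm takes $O(rT+r^2\,\mathbb EW)$ expected work in total.*

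*Proof.* We go through the sources of work.

*Updates and waiting edges.* Handling an updated edge itself costs $O(r)$. Each time an edge becomes waiting, we charge $O(r)$. This pays for lines 4 and 5 apart from the counter increments, for listing the edge in the next batch, and for eventually unlisting it. It also pays for lifting the edge in the batch in which it is listed. By (C), that happens at most once.

An edge becomes waiting when it is inserted, when its sample is dissolved, or in line 14. A level-$\ell$ sample has fewer than $2\alpha^\ell$ edges.

An edge removed in line 14 has had counter zero since line 6. It therefore lies in $Q_v$ for a vacated vertex $v$ and meets no winner. By Lemma 3.4 and the threshold in line 8, there are fewer than $2\alpha^\ell$ such edges for each $v$. A level-$\ell$ epoch vacates at most $r$ vertices.

In total, edges become waiting $O(T+rW)$ times, at cost $O(rT+r^2W)$.

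*Flags.* A vertex $v$ is flagged on level $\ell$ at most $k(v)/\alpha^\ell$ times. Each flag costs $O(\ell)$, for computing $|Q_v|$. Since $\sum_\ell\ell/\alpha^\ell=O(1)$, this is $O(r)$ each time an edge is listed. The overhead of the loop in line 3 is charged to the flag or epoch that made its highest mark.

*The end of an epoch.* A level-$\ell$ epoch vacates at most $r$ vertices. In stage $\ell$, each has fewer than $3\alpha^{\ell+1}$ listed edges of level at most $\ell$. Unmatching, the scans in lines 6, 7 and 14, and the tickets of these vertices together cost $O(r\alpha^{\ell+1})=O(r^2\alpha^\ell)$.

*The start of an epoch.* Apart from the cost per ticket, `settle` takes $O(r^2\alpha^\ell)$ expected work per winner by Lemma 3.6. The increments in line 5 or line 11 cost $O(r\alpha^{\ell+1})$.

Consider an edge lifted in line 12 that was listed before this batch. By (C), at the end of the previous batch it was counted in $\operatorname{low}(u,\ell)$ for some vertex $u$ of a winner. So there are fewer than $3r\alpha^\ell$ such edges per winner, at $O(r)$ each.

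*Tickets of vertices that are flagged but not vacated.* Such a group contains only edges below level $\ell$. By Lemma 3.4, more than half of them are lifted. An edge has at most $r$ tickets, so building these groups and handling their tickets adds $O(r)$ per lift. All lifts have already been paid for at that rate. ∎

### 5.3 Total Work of the Leveled Algorithm

An epoch is *natural* if it ends because its edge is deleted, and *induced* if it ends in line 9. Since the update sequence ends with no edges, every epoch is one or the other. For each epoch we evaluate $\operatorname{early}$ on the sample it had when it began.

**Lemma 5.4.** $\mathbb EW\le16T$.

*Proof.* An epoch begun in line 5 has weight $1$ and early count $1$. For the other epochs, apply Lemma 3.5 to each call of `settle`, conditioned on the history before that call. This gives

$$\mathbb E\sum_{\text{epochs }f}\operatorname{early}(f)\ \ge\ \tfrac18\,\mathbb EW .$$

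Let $f$ be a natural epoch, and let $e$ be an edge counted in $\operatorname{early}(f)$. An edge leaves a sample only when it is deleted or the epoch ends. So $e$ is still in $S(f)$ when the batch that deletes $e$ begins. Samples are disjoint at that moment, so natural epochs contribute at most $T$ to the sum.

By Lemma 4.3, a winner on level $\ell$ ends at most $r$ epochs, all on lower levels. Each began with fewer than $2\alpha^{\ell-1}$ sampled edges. So induced epochs contribute at most $2rW/\alpha=W/16$.

Therefore $\mathbb EW/8\le T+\mathbb EW/16$. The variable $W$ is bounded for a fixed update sequence, so we may rearrange. ∎

Lemmas 5.3 and 5.4 show that the leveled algorithm takes $O(r^2T)$ expected work.

### 5.4 Overall Cost Bounds

**Lemma 5.5.** *A batch of the layered algorithm has depth $O(\log^2 m)$ whp. The same holds for the leveled algorithm when $r\le\lg m$.*

*Proof.* The layered algorithm makes one call to `greedyMatch` and a constant number of calls to standard primitives. The same is true of the leveled algorithm outside its stages.

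Each stage makes at most one call to `settle` and a constant number of calls to standard primitives. We have $\sqrt{\alpha^\ell}\ge2^\ell$. By Lemma 3.6 and a union bound, the stages have total depth

$$O\Big(\log m\cdot\log r\cdot\Big(L+1+\sum_{\ell\ge0}\lg^+\frac{\lg m}{2^\ell}\Big)\Big)$$

whp. Here $(L+1)\log r=O(\log m)$. The sum is $O((\log\log m)^2)$, and $\log r=O(\log\log m)$, so their product is also $O(\log m)$. ∎

*Proof of Theorem 1.1.* If $m$ is known, use the leveled algorithm when $r\le\lg m$ and the layered algorithm otherwise. The work bound follows from Lemmas 5.2, 5.3 and 5.4, and the depth bound from Lemma 5.5.

If $m$ is unknown, keep an estimate $\hat m$, initially $2$. When a batch would raise the number of edges to some $y>\hat m$, set $\hat m=2y$ and discard the structure. Choose the algorithm according to the new estimate, and insert all $y$ edges as its first batch.

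The restart times depend only on the update sequence, so each run faces an oblivious adversary. Successive values of $y$ more than double, so restarts add at most $2m=O(T)$ insertions. Since $\hat m\le2m$ throughout, the stated bounds follow. ∎

## 6 Conclusion

We have shown that a maximal matching in a hypergraph can be maintained with $O(r\min\{r,\log m\})$ expected amortized work per update and $O(\log^2 m)$ depth per batch.

We do not reach the $O(r)$ cost of reading an update. For $r\le\log m$, our work bound matches the sequential bound stated by Assadi and Solomon but does not improve it. It remains open whether the work can be made $o(r^2)$ with no dependence on $m$, as is possible for $(1+\varepsilon)r$-approximate set cover [BSZ25].
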